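\documentclass[12pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1} }}{\hfill$\Box$\bigskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[1]{\Vert #1\Vert_{\ast}}
\newcommand{\fn}[1]{\Vert #1\Vert_{F}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title{Trace norms of graphs and their complements, beyond conference graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

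\begin{abstract}
Let $\tn{G}$ be the energy of a graph $G$ of order $n$, and let $\overline{G}$ be the complement of $G$. Nikiforov and Yuan proved that $\tn{G}+\tn{\overline{G}}\leq(n-1)(1+\sqrt{n})$, with equality only for conference graphs, whose order is $1$ modulo $4$. We show that if $n\geq24$ and $n\equiv0,3\pmod 4$, then
\[
\tn{G}+\tn{\overline{G}}<(n-1)(1+\sqrt{n})-(3-2\sqrt{2})\sqrt{n},
\]
and we construct infinitely many graphs that attain this bound up to an additive constant. For $n\equiv2\pmod 4$ the inequality holds with $3/2-\sqrt{2}$ in place of $3-2\sqrt{2}$. For $n\equiv1\pmod 4$, every graph that is not a conference graph misses the bound of Nikiforov and Yuan by at least $(2-o(1))/\sqrt{n}$, and the constant $2$ is best possible.

The proofs reduce the problem to one about Seidel matrices of size $n+1$. The last section shows that the term of order $\sqrt{n}$ is also of the right order for even $n$, where the best constants remain open.
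\end{abstract}

\section{Introduction and main results}

We study how large the energies of a graph and of its complement can be at the same time. The \emph{trace norm} $\tn{A}$ of a matrix $A$ is the sum of its singular values. The \emph{energy} $\tn{G}$ of a graph $G$, introduced by Gutman \cite{Gut78}, is the trace norm of its adjacency matrix.

Koolen and Moulton \cite{KoMo01} proved that $\tn{G}\leq(1+\sqrt{n})n/2$ for every graph of order $n$. A graph and its complement cannot both attain this bound, and Zhou and Gutman \cite{ZhGu07} considered the quantity
\[
\mathcal{E}(n)=\max\left\{\tn{G}+\tn{\overline{G}}:G\text{ is a graph of order }n\right\}.
\]
Improving their estimate, Nikiforov and Yuan \cite{NiYu13} showed that if $G$ has order $n\geq7$, then
\begin{equation}
\tn{G}+\tn{\overline{G}}\leq(n-1)(1+\sqrt{n}).\label{NY}
\end{equation}
Equality holds exactly for \emph{conference graphs}, that is, strongly regular graphs with parameters $(n,(n-1)/2,(n-5)/4,(n-1)/4)$. As far as we know, (\ref{NY}) has remained the best bound for every $n$; see \cite{Nik16} for a survey of related problems.

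Conference graphs exist only if $n\equiv1\pmod 4$, so the following question remains:\medskip

\emph{By how much can (\ref{NY}) be improved for graphs that are not conference graphs, and in particular when $n\not\equiv1\pmod 4$?}\medskip

We answer it with the best possible constants for odd $n$, and up to a constant factor for even $n$. We state the results for graphs first.

\begin{theorem}
\label{mth}If $G$ is a graph of order $n\geq24$ and $n\not\equiv1\pmod 4$, then
\begin{equation}
\tn{G}+\tn{\overline{G}}<(n-1)(1+\sqrt{n})-c\sqrt{n},\label{main}
\end{equation}
where
\[
c=\begin{cases}
3-2\sqrt{2}, & \text{if }n\equiv0\text{ or }3\pmod 4,\\
3/2-\sqrt{2}, & \text{if }n\equiv2\pmod 4.
\end{cases}
\]
\end{theorem}

The constant $3-2\sqrt{2}$ cannot be increased. In fact, for infinitely many $n\equiv3\pmod 4$ the bound (\ref{main}) is exact up to a bounded term.

\begin{theorem}
\label{sharp}If $q\equiv3\pmod 4$ is a prime power and $n=q^{2}-2$, then
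\[
\mathcal{E}(n)=(n-1)(1+\sqrt{n})-(3-2\sqrt{2})\sqrt{n}+O(1).
\]
\end{theorem}

In the remaining residue class we find the gap below the conference graphs.

\begin{theorem}
\label{gap}If $G$ is a graph of order $n\equiv1\pmod 4$ and $G$ is not a conference graph, then
\[
\tn{G}+\tn{\overline{G}}\leq(n-1)(1+\sqrt{n})-\frac{2}{\sqrt{n}}+O\left(\frac{1}{n}\right).
\]
Equality holds, up to the error term, if $G$ is obtained by deleting an edge from a conference graph.
\end{theorem}

We write $I_{n}$, $J_{n}$ and $\bj_{n}$ for the identity matrix, the all ones matrix and the all ones vector of size $n$, and drop the subscript when it is clear. The singular values of $A$ are $\sigma_{1}(A)\geq\sigma_{2}(A)\geq\cdots$, its Frobenius norm is $\fn{A}$, and $|\bx|$ is the Euclidean length of a vector $\bx$.

A \emph{Seidel matrix} is a symmetric matrix with zero diagonal and all other entries $\pm1$. For a symmetric matrix $A$ of size $n$, set
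\[
\overline{A}=J_{n}-I_{n}-A,\qquad S_{A}=\overline{A}-A,\qquad
\widehat{S}_{A}=\begin{pmatrix}S_{A} & \bj_{n}\\ \bj_{n}^{T} & 0\end{pmatrix}.
\]
If $A$ is the adjacency matrix of a graph $G$, then $\widehat{S}_{A}$ is a Seidel matrix of size $n+1$. It is well known that $\widehat{S}_{A}^{2}=nI$ if and only if $G$ is a conference graph; see \cite{BrHa12}.

To handle small singular values we shall use a shifted form of Huber's function:
\[
h(s)=\begin{cases}1+s^{2}/4, & \text{if }0\leq s\leq2,\\ s, & \text{if }s\geq2,\end{cases}
\qquad H(S)=\sum_{i}h(\sigma_{i}(S)).
\]
Thus $H(S)\geq\tn{S}$, with equality if all singular values of $S$ are at least $2$.

Our upper bounds come from the following two statements about matrices.

\begin{theorem}
\label{red}If $A$ is a real symmetric matrix of size $n\geq4$, then
\begin{equation}
\tn{A}+\tn{\overline{A}}\leq(n-1)(1+\sqrt{n})-\left((n+1)\sqrt{n}-H(\widehat{S}_{A})\right).\label{redin}
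\end{equation}
\end{theorem}

\begin{theorem}
\label{sei}Let $S$ be a Seidel matrix of size $n+1$.

(a) If $n\geq10$ is even, then $H(S)\leq\sqrt{2n}+n\sqrt{n-1}$.

(b) If $n\geq11$ and $n\equiv3\pmod 4$, then $H(S)\leq2\sqrt{2n-1}+(n-1)\sqrt{n-2}$.

(c) If $n\geq24$ and $n\equiv0\pmod 4$, then $H(S)\leq(n+1)\sqrt{n}-0.172\sqrt{n}$.
\end{theorem}

Theorem \ref{sharp} rests on a construction showing that (b) is exact up to a bounded term.

\begin{theorem}
\label{con}If $q\equiv3\pmod 4$ is a prime power, then there is a Seidel matrix $S$ of size $q^{2}-1$ with
\[
\tn{S}>q^{3}-(5-2\sqrt{2})q-9.
\]
\end{theorem}

Let us place these statements among earlier results. Haemers \cite{Hae12} showed that $\tn{S}\leq(n+1)\sqrt{n}$ for Seidel matrices of size $n+1$, with equality exactly for conference matrices; see \cite{GuSa26} for other exponents. Theorem \ref{sei} refines his bound as the determinant bounds of Barba, Ehlich and Wojtas refine Hadamard's inequality, and we borrow their use of congruences for inner products of rows; see \cite{BEHO21}. Lemma \ref{mom} below adapts an argument of Cheng \cite{Che78,Che80} from the theory of optimal designs. Finally, the obvious candidates in Theorem \ref{con} are principal submatrices of conference matrices, but their spectra, listed by Greaves and Suda \cite{GrSu17}, lead only to the constant $1$ instead of $3-2\sqrt{2}$.

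\section{Proofs of Theorems \ref{red}, \ref{sei} and \ref{mth}}

There are two ingredients. First, from matrices that certify the trace norms of $A$ and $\overline{A}$ we build a single contraction of size $n+1$, using a variant of Halmos's dilation. Second, congruences force the off-diagonal entries of $S^{2}$ away from zero, so the singular values of $S$ cannot be too close to each other.

We shall use two standard consequences of Schur's theorem that the spectrum of a symmetric matrix majorizes its diagonal (see \cite{Bha97}). Let $Q_{1},\ldots,Q_{r}$ be the compressions of a symmetric matrix $Q$ to mutually orthogonal subspaces. Then
\begin{equation}
\tn{Q}\geq\tn{Q_{1}}+\cdots+\tn{Q_{r}}.\label{pin1}
\end{equation}
If the subspaces span the whole space and $\varphi$ is concave on an interval containing the spectrum of $Q$, then
\begin{equation}
\tr\varphi(Q)\leq\tr\varphi(Q_{1})+\cdots+\tr\varphi(Q_{r}).\label{pin2}
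\end{equation}
Throughout, $\be=\bj_{n}/\sqrt{n}$.\bigskip

\begin{proof}[Proof of Theorem \ref{red}]
Choose symmetric orthogonal matrices $X$ and $Y$ with $\tr(XA)=\tn{A}$ and $\tr(Y\overline{A})=\tn{\overline{A}}$, and set
\[
U=(Y-X)/2,\qquad V=(Y+X)/2,\qquad\gamma=\be^{T}V\be\leq1.
\]
Then $U^{2}+V^{2}=I$, $UV=-VU$, and
\begin{equation}
\tn{A}+\tn{\overline{A}}=\tr(V(J-I))+\tr(US_{A})=n\gamma-\tr V+\tr(US_{A}).\label{sum}
\end{equation}

The eigenvalues of $V$ lie in $[-1,1]$, and $U$ maps the $\lambda$-eigenspace of $V$ into the $(-\lambda)$-eigenspace. This map is injective if $|\lambda|<1$, so in that case $\lambda$ and $-\lambda$ have the same multiplicity. Hence
\[
\tr V^{2}+\tr V=2\sum_{\lambda>0}\lambda^{2},
\]
where the sum is over the positive eigenvalues of $V$, with multiplicities.

Let $\bw$ be the projection of $\be$ on the sum of the positive eigenspaces of $V$, and let $\bz=V\bw$. Then $|\bw|\leq1$, and
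\begin{equation}
\be^{T}\bz\geq\gamma,\qquad2|\bz|^{2}\leq\tr V^{2}+\tr V.\label{zin}
\end{equation}
Also $\bw^{T}U\bw=0$, since $U\bw$ lies in the sum of the negative eigenspaces. Therefore
\[
W:=\begin{pmatrix}U & \bz\\ \bz^{T} & 0\end{pmatrix}
=\begin{pmatrix}I & 0\\ 0 & \bw^{T}\end{pmatrix}
\begin{pmatrix}U & V\\ V & U\end{pmatrix}
\begin{pmatrix}I & 0\\ 0 & \bw\end{pmatrix}.
\]
The middle factor is orthogonal, and so $\sigma_{1}(W)\leq1$.

For real $s$ and $|u|\leq1$ we have $h(|s|)\geq us+1-u^{2}$. Apply this to each eigenvalue $s$ of $\widehat{S}_{A}$, taking for $u$ the corresponding diagonal entry of $W$ in an orthonormal eigenbasis of $\widehat{S}_{A}$. The squares of these entries sum to at most $\tr W^{2}$. In view of (\ref{zin}) and (\ref{sum}), we get
\begin{align*}
H(\widehat{S}_{A}) & \geq\tr(W\widehat{S}_{A})+n+1-\tr W^{2}\\
& =\tr(US_{A})+2\sqrt{n}\,\be^{T}\bz+1+\tr V^{2}-2|\bz|^{2}\\
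& \geq\tr(US_{A})+2\sqrt{n}\,\gamma+1-\tr V\\
& =\tn{A}+\tn{\overline{A}}+1-(n-2\sqrt{n})\gamma.
\end{align*}
Since $n\geq4$ and $\gamma\leq1$, it follows that $\tn{A}+\tn{\overline{A}}\leq H(\widehat{S}_{A})+n-1-2\sqrt{n}$, which is (\ref{redin}).
\end{proof}

Set $\varphi(x)=h(\sqrt{x})$. This function is concave on $[0,\infty)$, and $H(S)=\tr\varphi(S^{2})$ for symmetric $S$.

\begin{lemma}
\label{mom}Let $0\leq\tau\leq n-8$, and let $Q$ be a positive semidefinite matrix of size $k$ whose diagonal entries are equal to $n$. If $\fn{Q-nI}^{2}\geq k(k-1)\tau^{2}$, then
\[
\tr\varphi(Q)\leq\sqrt{n+(k-1)\tau}+(k-1)\sqrt{n-\tau}.
\]
\end{lemma}

\begin{proof}
We may assume that $k\geq2$. Let $x_{1}\geq\cdots\geq x_{k}$ be the eigenvalues of $Q$, and set $a=\sqrt{n-\tau}$ and $b=\sqrt{n+(k-1)\tau}$. By concavity,
\[
\tr\varphi(Q)\leq\varphi(x_{1})+(k-1)\varphi\left(\frac{kn-x_{1}}{k-1}\right).
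\]
The right side is nonincreasing in $x_{1}$ for $x_{1}\geq n$, and equals $b+(k-1)a$ at $x_{1}=b^{2}$. So we may assume that $x_{1}\leq b^{2}$. Define
\[
p(x)=a+\frac{x-a^{2}}{2a}-\frac{(x-a^{2})^{2}}{2a(a+b)^{2}}.
\]
Replacing $b$ by $\sqrt{x}$ in this expression gives exactly $\sqrt{x}$. Hence $p(x)\geq\sqrt{x}$ on $[0,b^{2}]$, and $p(b^{2})=b$. Moreover, $p$ is concave, $p(0)\geq3a/8>1$ and $p(4)\geq2$. Thus $p\geq\varphi$ on $[0,b^{2}]$. Finally,
\[
\sum_{i}(x_{i}-a^{2})=k\tau=b^{2}-a^{2},\qquad
\sum_{i}(x_{i}-a^{2})^{2}=\fn{Q-nI}^{2}+k\tau^{2}\geq(b^{2}-a^{2})^{2},
\]
and so $\tr\varphi(Q)\leq\sum_{i}p(x_{i})\leq(k-1)a+p(b^{2})=(k-1)a+b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sei}]
Let $M=S^{2}-nI$; its diagonal is zero. Write $d_{i}$ for the number of entries $-1$ in row $i$ of $S$, and set $v_{i}=(-1)^{d_{i}}$. Since $ab\equiv a+b-1\pmod 4$ for $a,b\in\{-1,1\}$, for $i\neq j$ we have
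\begin{equation}
M_{ij}\equiv(n-2d_{i})+(n-2d_{j})-2S_{ij}-(n-1)\equiv n-v_{i}v_{j}\pmod 4.\label{par}
\end{equation}

(a) If $n$ is even, all off-diagonal entries of $M$ are odd. Apply Lemma \ref{mom} to $S^{2}$ with $k=n+1$ and $\tau=1$.

(b) Split the indices into two classes according to $v_{i}$, and let $k_{1}$ and $k_{2}$ be their sizes. By (\ref{par}), $|M_{ij}|\geq2$ for distinct $i,j$ in the same class. Using (\ref{pin2}) and Lemma \ref{mom} with $\tau=2$, we get
\[
H(S)\leq\sum_{r=1}^{2}\left(\sqrt{n+2(k_{r}-1)}+(k_{r}-1)\sqrt{n-2}\right);
\]
note that the term of an empty class is $0$. Since $k_{1}+k_{2}=n+1$, the claim follows by concavity of the square root.

(c) Write $\sigma_{i}=\sigma_{i}(S)$. As $\sum_{i}\sigma_{i}^{2}=n(n+1)$, we have
\[
(n+1)\sqrt{n}-H(S)=\sum_{i}\delta(\sigma_{i}),\qquad\text{where }\ \delta(s)=\frac{s^{2}+n}{2\sqrt{n}}-h(s).
\]
For $s\geq2$ we have $\delta(s)=(s-\sqrt{n})^{2}/(2\sqrt{n})$. For $s\leq2$ we have $\delta(s)\geq\delta(2)>0.175\sqrt{n}$, because $n\geq24$. Thus we may assume that all $\sigma_{i}\geq2$, and, setting $y_{i}=\sigma_{i}/\sqrt{n}$, we have to prove that
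\[
\sum_{i}(y_{i}-1)^{2}\geq0.344.
\]
This is clear if some $y_{i}\geq1.59$. Otherwise $(y_{i}-1)^{2}\geq0.149\,(y_{i}^{2}-1)^{2}$ for every $i$.

Let $y=\min_{i}y_{i}\leq1$ and $\bv=(v_{i})$. By (\ref{par}), for $i\neq j$ the integer $m=v_{i}v_{j}M_{ij}$ is $3$ modulo $4$, and so $m^{2}\geq2m+3$. Summing over $i\neq j$, we get
\[
\fn{M}^{2}\geq2\bv^{T}M\bv+3n(n+1)\geq n(n+1)(1+2y^{2}).
\]
Hence $\sum_{i}(y_{i}^{2}-1)^{2}\geq1+2y^{2}$. Separating the term of $y$, we find that
\[
\sum_{i}(y_{i}-1)^{2}\geq f(y):=(1-y)^{2}+0.149\,(4y^{2}-y^{4}).
\]
Now $f(0.7)>0.346$, $|f'(0.7)|<0.03$, and $f''>1$ on $[0,1]$. Therefore $f(y)>0.346-0.03^{2}/2>0.344$, completing the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth}]
By Theorem \ref{red}, it is enough to show that $H(S)<(n+1-c)\sqrt{n}$ for every Seidel matrix $S$ of size $n+1$. If $n\equiv0\pmod 4$, this follows from Theorem \ref{sei}(c), since $0.172>3-2\sqrt{2}$.

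In the other cases we use $\sqrt{1-x}<1-x/2-x^{2}/8$ for $0<x<1$. If $n\equiv2\pmod 4$, Theorem \ref{sei}(a) gives $H(S)<(n-1/2+\sqrt{2})\sqrt{n}$. If $n\equiv3\pmod 4$, Theorem \ref{sei}(b) gives
\[
\frac{H(S)}{\sqrt{n}}<n-2+2\sqrt{2}+\frac{1}{n}\left(1-\frac{\sqrt{2}}{2}-\frac{n-1}{2n}\right)<n-2+2\sqrt{2}.
\]
This completes the proof of Theorem \ref{mth}.
\end{proof}

\section{Proofs of Theorems \ref{con}, \ref{sharp} and \ref{gap}}

Let $q\equiv3\pmod 4$ be a prime power and let $\chi$ be the quadratic character of $\mathbb{F}_{q}$, with $\chi(0)=0$. Recall that $\chi(-1)=-1$, $\sum_{t}\chi(t)=0$, and
\begin{equation}
\sum_{t\in\mathbb{F}_{q}}\chi(t-a)\chi(t-b)=\begin{cases}q-1, & \text{if }a=b,\\ -1, & \text{if }a\neq b.\end{cases}\label{chi}
\end{equation}
Thus the Paley matrix $T=[\chi(x-x')]$ is skew-symmetric, $TJ=JT=0$, and $T^{2}=J-qI$.

A classical construction of conference graphs uses the Seidel matrix $T\otimes T+I\otimes J-J\otimes I$; see \cite{GoSe67}. We change its last sign, which spoils the diagonal. We then repair the diagonal by reversing signs in rank one blocks, much as in the switching of Hadamard matrices \cite{Orr08}. The blocks come from a partition of the points off the axes into lines and hyperbolas.\bigskip

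\begin{proof}[Proof of Theorem \ref{con}]
Let
\[
B=T\otimes T+I\otimes J+J\otimes I,
\]
with rows and columns indexed by the points $(x,y)\in\mathbb{F}_{q}^{2}$. This matrix is symmetric, its diagonal entries are $2$, and its other entries are $\pm1$. Moreover,
\begin{equation}
B\bj=2q\bj,\qquad B^{2}=q^{2}I+3J.\label{B2}
\end{equation}
Let $\bo,\bu_{0},\bu_{+},\bu_{-}$ be the indicator vectors of the origin, of the other $2(q-1)$ points on the axes, of the points with $\chi(xy)=1$, and of the points with $\chi(xy)=-1$. Let $\Pi$ be the diagonal matrix with diagonal $\bu_{0}$.

For each $c\neq0$ define a vector $\bw_{c}$ with $q-1$ nonzero entries:
\[
\bw_{c}(t,ct)=1\ \text{ if }\chi(c)=1,\qquad\bw_{c}(t,c/t)=\chi(t)\ \text{ if }\chi(c)=-1,
\]
for all $t\neq0$. The supports of these vectors partition the points off the axes. If $p$ and $p'$ are distinct points in the support of $\bw_{c}$, then $B_{pp'}=\bw_{c}(p)\bw_{c}(p')$. Indeed, in the two cases this entry is
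\[
\chi(t-t')\chi(ct-ct')=1\qquad\text{and}\qquad\chi(t-t')\chi(c/t-c/t')=\chi(-c)\chi(tt')=\chi(t)\chi(t').
\]
Consequently, the matrix
\[
B'=B-2\Pi-2\sum_{c\neq0}\bw_{c}\bw_{c}^{T}
\]
has off-diagonal entries $\pm1$, and its diagonal vanishes except at the origin. Deleting the row and the column of the origin, we obtain a Seidel matrix $S$ of size $q^{2}-1$.

To estimate $\tn{S}$ we first compute the action of $B$. Let $\chi(c)=-1$. By (\ref{chi}), the entry of $(T\otimes T)\bw_{c}$ at $(x,y)$ is
\[
\sum_{t\neq0}\chi(x-t)\chi(yt-c)=q\bw_{c}(x,y)+\chi(y)-\chi(x).
\]
The entries of $(I\otimes J)\bw_{c}$ and $(J\otimes I)\bw_{c}$ at this point are $\chi(x)$ and $-\chi(y)$. Hence
\begin{equation}
B\bw_{c}=q\bw_{c}\qquad\text{if }\chi(c)=-1.\label{hyp}
\end{equation}

Next, let $\ell$ be the indicator vector of an axis, or of a line $y=cx$ with $\chi(c)=1$. Then $B\ell=q\ell+\bj$; for an axis this follows from $T\bj=0$, and for the other lines from (\ref{chi}). Also $B\bo=2\bo+\bu_{0}+\bu_{+}-\bu_{-}$. Therefore
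\begin{equation}
B(\ell-\bo)=q(\ell-\bo)+\br,\qquad\text{where }\ \br=(q-1)\bo+2\bu_{-}.\label{lin}
\end{equation}
Summing over the two axes, and then over the $(q-1)/2$ other lines, we get
\begin{equation}
B\bu_{0}=q\bu_{0}+2\br,\qquad B\bu_{+}=q\bu_{+}+\frac{q-1}{2}\br.\label{quo1}
\end{equation}
Since $\bj=\bo+\bu_{0}+\bu_{+}+\bu_{-}$, it follows from (\ref{B2}) that
\begin{equation}
B\bu_{-}=-\frac{(q-1)^{2}}{2}\bo+(q-1)\bu_{0}+(q-1)\bu_{+}+(q-2)\bu_{-}.\label{quo2}
\end{equation}

Let $\mathcal{U}$ be the span of $\bo,\bu_{0},\bu_{+},\bu_{-}$. Let $\mathcal{W}$ be the span of the vectors $\bw_{c}$ with $\chi(c)=-1$ and of the differences $\bw_{c}-\bw_{c'}$ with $\chi(c)=\chi(c')=1$. These two spaces are orthogonal, of dimensions $4$ and $q-2$. Let $\mathcal{R}$ be the orthogonal complement of their sum, so that $\dim\mathcal{R}=q^{2}-q-2$. By (\ref{hyp})--(\ref{quo2}), all three spaces are invariant under $B$, and clearly they are also invariant under $\Pi$.

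We apply (\ref{pin1}) to four mutually orthogonal subspaces of $\bo^{\perp}$, on which $S$ and $B'$ have the same compressions.

On the span of $\bu_{0}$ the compression is $q-2$. On the span of $\bu_{+}$ and $\bu_{-}$, which have equal lengths, it is
\[
\begin{pmatrix}2-q & q-1\\ q-1 & q-2\end{pmatrix},
\]
with trace norm $2\sqrt{(q-1)^{2}+(q-2)^{2}}\geq\sqrt{2}(2q-3)$. On $\mathcal{W}$ we have $B=qI$ and $B'=(2-q)I$, which contributes $(q-2)^{2}$.

Finally, every $\bw_{c}$ lies in $\mathcal{U}+\mathcal{W}$, so $B'=B-2\Pi$ on $\mathcal{R}$. As $\bj\in\mathcal{U}$, (\ref{B2}) shows that $B/q$ is orthogonal on $\mathcal{R}$. The trace of $B\Pi$ is $4(q-1)$ on the whole space, $q$ on $\mathcal{U}$, and $0$ on $\mathcal{W}$; hence it is $3q-4$ on $\mathcal{R}$. Thus the contribution of $\mathcal{R}$ is at least
\[
\frac{1}{q}\tr\left(B(B-2\Pi)|_{\mathcal{R}}\right)=q(q^{2}-q-2)-\frac{2(3q-4)}{q}>q^{3}-q^{2}-2q-6.
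\]
Adding the four contributions, we obtain
\[
\tn{S}>q^{3}-(5-2\sqrt{2})q-4-3\sqrt{2},
\]
completing the proof of Theorem \ref{con}.
\end{proof}

To return from Seidel matrices to graphs we need a converse of Theorem \ref{red}. Let $P=I_{n}-\be\be^{T}$. For every symmetric $A$ of size $n$, inequality (\ref{pin1}) and the triangle inequality give
\begin{equation}
\tn{A}+\tn{\overline{A}}\geq\be^{T}(A+\overline{A})\be+\tn{PAP}+\tn{P\overline{A}P}\geq n-1+\tn{PS_{A}P}.\label{low}
\end{equation}

\begin{lemma}
\label{back}Fix $K>0$. If a Seidel matrix $S$ of size $n+1$ satisfies $\tn{S}=(n+1)\sqrt{n}-D$ with $D\leq K\sqrt{n}$, then
\[
\mathcal{E}(n)\geq(n-1)(1+\sqrt{n})-D-O(1),
\]
where the implied constant depends only on $K$.
\end{lemma}

\begin{proof}
The singular values $\sigma_{i}$ of $S$ satisfy $\sum_{i}(\sigma_{i}-\sqrt{n})^{2}=2D\sqrt{n}\leq2Kn$. Hence $\sigma_{1}=O(\sqrt{n})$, and
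\[
\fn{S^{2}-nI}^{2}=\sum_{i}(\sigma_{i}-\sqrt{n})^{2}(\sigma_{i}+\sqrt{n})^{2}=O(n^{2}).
\]
So some column of $S^{2}-nI$ has length $O(\sqrt{n})$. Conjugating $S$ by a signed permutation matrix, we may assume that this is the last column and that $S=\widehat{S}_{A}$, where $A$ is the adjacency matrix of a graph. The column then consists of $S_{A}\bj$ and a zero, and so $|S_{A}\be|=O(1)$. Since $S_{A}=PS_{A}P+PS_{A}\be\be^{T}+\be\be^{T}S_{A}$, we have
\[
\tn{S}\leq\tn{S_{A}}+2\sqrt{n}\leq\tn{PS_{A}P}+2|S_{A}\be|+2\sqrt{n},
\]
and the claim follows from (\ref{low}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Since $n=q^{2}-2\equiv3\pmod 4$, the upper bound follows from Theorem \ref{mth}. Also $(n+1)\sqrt{n}=q^{3}-2q+O(1)$. Thus the matrix of Theorem \ref{con} satisfies the hypothesis of Lemma \ref{back} with $D\leq(3-2\sqrt{2})\sqrt{n}+O(1)$, which gives the lower bound.
\end{proof}

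\begin{proof}[Proof of Theorem \ref{gap}]
We may assume that $n$ is large. Let $A$ be the adjacency matrix of $G$, and set $S=\widehat{S}_{A}$ and $M=S^{2}-nI$. Since $G$ is not a conference graph, $M\neq0$. We claim that
\begin{equation}
\fn{M}^{2}\geq16(n-4\sqrt{n}).\label{Mlow}
\end{equation}

Define $d_{i}$ and $v_{i}$ as in (\ref{par}). The numbers $d_{i}$ are the degrees of a graph of even order $n+1$, so each of the values $v_{i}=\pm1$ is taken an even number of times. If both values occur, then by (\ref{par}) at least $4(n-1)$ entries of $M$ are $2$ modulo $4$, and (\ref{Mlow}) follows.

Otherwise all entries of $M$ are divisible by $4$. We may assume that $\fn{M}\leq4\sqrt{n}$. Let $r$ be the number of nonzero rows of $M$, and let $\bx$ be a nonzero column of $M$ with the smallest number $d$ of nonzero entries. The vector $S\bx$ is a column of $SM=MS$, so it has at most $r$ nonzero entries. By the Cauchy--Schwarz inequality, the square of each of them is at most $d|\bx|^{2}$. Hence
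\[
rd|\bx|^{2}\geq|S\bx|^{2}=n|\bx|^{2}+\bx^{T}M\bx\geq(n-4\sqrt{n})|\bx|^{2}.
\]
As $M$ has at least $rd$ nonzero entries, (\ref{Mlow}) is proved.

Now apply Lemma \ref{mom} to $S^{2}$, with
\[
\tau^{2}=\frac{16(n-4\sqrt{n})}{n(n+1)}=\frac{16}{n}+O(n^{-3/2}).
\]
We get
\[
H(S)\leq\sqrt{n}\left(\sqrt{1+\tau}+n\sqrt{1-\tau/n}\right)\leq\sqrt{n}\left(n+1-\frac{\tau^{2}}{8}+O(\tau^{3})\right),
\]
and the upper bound follows from Theorem \ref{red}.

Next, let $G$ be a conference graph with the edge $uv$ deleted. Then $S_{A}=S_{0}+Y$, where $S_{0}\bj=0$, $S_{0}^{2}=nP$, and the only nonzero entries of $Y$ are $Y_{uv}=Y_{vu}=2$. Let $t_{1},\ldots,t_{n-1}$ be the singular values of $PS_{A}P=S_{0}+PYP$ on $\bj^{\perp}$. Then $|t_{i}-\sqrt{n}|\leq2$, and
\[
\sum_{i}t_{i}^{2}\geq\fn{S_{A}}^{2}-2|S_{A}\be|^{2}=n(n-1)-16/n.
\]
Furthermore,
\[
(PS_{A}P)^{2}-nP=P(S_{0}Y+YS_{0})P+(PYP)^{2}.
\]
Apart from four bounded entries, $S_{0}Y+YS_{0}$ has $4(n-2)$ nonzero entries, all equal to $\pm2$. Thus $\sum_{i}(t_{i}^{2}-n)^{2}\leq16n+O(\sqrt{n})$, and so $\sum_{i}(t_{i}-\sqrt{n})^{2}\leq4+O(n^{-1/2})$. Therefore
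\[
\sum_{i}t_{i}=\frac{1}{2\sqrt{n}}\sum_{i}\left(t_{i}^{2}+n-(t_{i}-\sqrt{n})^{2}\right)\geq(n-1)\sqrt{n}-\frac{2}{\sqrt{n}}-O\left(\frac{1}{n}\right),
\]
and (\ref{low}) completes the proof of Theorem \ref{gap}.
\end{proof}

\section{Further extensions}

Nikiforov and Yuan proved (\ref{NY}) also for weighted graphs, and Theorem \ref{mth} extends in the same way. Indeed, $\tn{A}+\tn{\overline{A}}$ is a convex function of $A$, and the matrices below are convex combinations of adjacency matrices.

\begin{corollary}
Let $n$ and $c$ be as in Theorem \ref{mth}. If $A$ is a symmetric matrix of size $n$ with zero diagonal and entries in $[0,1]$, then
\[
\tn{A}+\tn{J_{n}-I_{n}-A}<(n-1)(1+\sqrt{n})-c\sqrt{n}.
\]
\end{corollary}

For even $n$ we have not been able to find the best constants. However, in neither even class can the term $c\sqrt{n}$ in (\ref{main}) be replaced by one of larger order.

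\begin{proposition}
\label{even}Let $q$ be a prime power.

(a) If $q\equiv1\pmod 4$ and $n=q-1$, then
\[
\mathcal{E}(n)\geq(n-1)(1+\sqrt{n})-\sqrt{n}/2-O(1).
\]

(b) If $q\equiv3\pmod 4$ and $n=q^{2}+1$, then
\[
\mathcal{E}(n)\geq(n-1)(1+\sqrt{n})-(5/2-\sqrt{5})\sqrt{n}-O(1).
\]
\end{proposition}

\begin{proof}
(a) The Seidel matrix of the Paley graph of order $q$ has square $qI-J$, so its trace norm is $n\sqrt{n+1}$. Apply Lemma \ref{back}.

(b) Border $T\otimes T+I\otimes J-J\otimes I$ by a row and a column of ones, with a zero in the corner. The result is a Seidel matrix $C$ of size $n$ with $C^{2}=q^{2}I$. Take $\bx\in\{-1,1\}^{q}$ with sum $1$, and let $\bw=(\bx\otimes\bj_{q},1)$. Then $C\bw=q\bw$. Hence the Seidel matrix obtained by bordering $C$ with $\bw$ has trace norm
\[
(n-1)q+\sqrt{q^{2}+4n}=(n+1)\sqrt{n}-(5/2-\sqrt{5})\sqrt{n}+O(1),
\]
and Lemma \ref{back} applies again.
\end{proof}

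To summarize, let
\[
c_{r}=\liminf_{n\rightarrow\infty,\ n\equiv r\ (\mathrm{mod}\ 4)}\frac{(n-1)(1+\sqrt{n})-\mathcal{E}(n)}{\sqrt{n}}.
\]
The Paley graphs show that $c_{1}=0$, and we have proved that
\[
c_{3}=3-2\sqrt{2},\qquad3/2-\sqrt{2}\leq c_{2}\leq5/2-\sqrt{5},\qquad0.172\leq c_{0}\leq1/2.
\]

\begin{problem}
Determine $c_{0}$ and $c_{2}$.
\end{problem}

By Lemma \ref{back}, a positive answer to the next question would give $c_{2}=3/2-\sqrt{2}$.

\begin{problem}
Are there, for infinitely many $n\equiv2\pmod 4$, Seidel matrices $S$ of size $n+1$ such that $\fn{S^{2}-nI-J}=o(n)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Bha97}R. Bhatia, \emph{Matrix Analysis}, Springer, 1997.

\bibitem{BrHa12}A.E. Brouwer and W.H. Haemers, \emph{Spectra of Graphs}, Springer, 2012.

\bibitem{BEHO21}P. Browne, R. Egan, F. Hegarty and P. \'{O} Cath\'{a}in, A survey of the Hadamard maximal determinant problem, arXiv:2104.06756.

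\bibitem{Che78}C.-S. Cheng, Optimality of certain asymmetrical experimental designs, \emph{Ann. Statist.} \textbf{6} (1978), 1239--1261.

\bibitem{Che80}C.-S. Cheng, Optimality of some weighing and $2^{n}$ fractional factorial designs, \emph{Ann. Statist.} \textbf{8} (1980), 436--446.

\bibitem{GoSe67}J.M. Goethals and J.J. Seidel, Orthogonal matrices with zero diagonal, \emph{Canad. J. Math.} \textbf{19} (1967), 1001--1010.

\bibitem{GrSu17}G. Greaves and S. Suda, Symmetric and skew-symmetric $\{0,\pm1\}$-matrices with large determinants, arXiv:1601.02769.

\bibitem{GuSa26}A. Guterman and S.S. Saha, Extremal problems on the $p$-Seidel energy of graphs, arXiv:2606.17828.

\bibitem{Gut78}I. Gutman, The energy of a graph, \emph{Ber. Math.-Stat. Sekt. Forschungszent. Graz} \textbf{103} (1978), 1--22.

\bibitem{Hae12}W.H. Haemers, Seidel switching and graph energy, \emph{MATCH Commun. Math. Comput. Chem.} \textbf{68} (2012), 653--659.

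\bibitem{KoMo01}J.H. Koolen and V. Moulton, Maximal energy graphs, \emph{Adv. Appl. Math.} \textbf{26} (2001), 47--52.

\bibitem{Nik16}V. Nikiforov, Beyond graph energy: norms of graphs and matrices, \emph{Linear Algebra Appl.} \textbf{506} (2016), 82--138.

\bibitem{NiYu13}V. Nikiforov and X. Yuan, Maximum norms of graphs and matrices, and their complements, \emph{Linear Algebra Appl.} \textbf{439} (2013), 1538--1549.

\bibitem{Orr08}W.P. Orrick, Switching operations for Hadamard matrices, \emph{SIAM J. Discrete Math.} \textbf{22} (2008), 31--50.

\bibitem{ZhGu07}B. Zhou and I. Gutman, Nordhaus--Gaddum-type relations for the energy and Laplacian energy of graphs, \emph{Bull. Cl. Sci. Math. Nat. Sci. Math.} \textbf{32} (2007), 1--11.

\end{thebibliography}

\end{document}
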